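\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption}{Assumptions}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\PX}{\mathcal P(\X)}
\newcommand{\CX}{\mathcal C(\X)}
\newcommand{\MX}{\mathcal M(\X)}
\newcommand{\Hc}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\AC}{\mathrm{AC}^2_{\mathrm{loc}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
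\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{A Short Proof of Well-Posedness and Convergence\\ for the Sinkhorn Potential Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hardion and Lavenant proved that the gradient flow of a continuous potential in the geometry of Sinkhorn divergences exists, is unique and non-expansive, satisfies the energy dissipation identity, and drives the energy to its minimum. We give a shorter and more elementary proof under the same assumptions. We treat the flow as one linear inequality for a curve on a sphere, and solve it by maximizing a linear function at each time step. Neither the theory of maximal monotone operators nor an approximation by finite spaces is needed. The proof also gives the rate $O(1/t)$ for the energy, and the convergence of the flow when the potential has several minimizers. As an application, we extend the convergence of the Sinkhorn-JKO scheme from finite spaces to all compact metric spaces.
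\end{abstract}

\section{Introduction}

An energy on the space $\PX$ of probability measures determines a gradient flow once a geometry has been chosen. Since \cite{JKO}, the usual choice is the geometry of optimal transport. This article concerns its entropic counterpart, built in \cite{RGSD}, and potential energies $E(\mu)=\int V\dd\mu$.

\paragraph{Sinkhorn divergences and their gradient flows}
Given a cost $c$ and $\eps>0$, let $\OT_\eps(\mu,\nu)$ be the minimum of $\int c\,\dd\pi+\eps\,\mathrm{KL}(\pi|\mu\otimes\nu)$ over the couplings $\pi$ of $\mu$ and $\nu$. The Sinkhorn divergence \cite{genevay,feydy} is
\[
S_\eps(\mu,\nu)\coloneqq\OT_\eps(\mu,\nu)-\tfrac12\OT_\eps(\mu,\mu)-\tfrac12\OT_\eps(\nu,\nu).
\]
Hardion and Lavenant \cite{HL} introduced the scheme
\begin{equation}\label{eq:SJKO}\tag{SJKO}
\mu^\tau_{n+1}\in\argmin_{\mu\in\PX}\;E(\mu)+\frac1{2\tau}S_\eps(\mu,\mu^\tau_n),
\end{equation}
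and named its formal limit as $\tau\to0$ the \emph{Sinkhorn potential flow}. Their main theorem \cite[Theorem 4.2]{HL} says that this flow is well-posed and non-expansive, dissipates $E$ at the rate expected of a gradient flow, and brings $E$ to its global minimum. The potential $V$ only has to be continuous.

\paragraph{The existing proof}
In \cite{HL} the flow is rewritten as a monotone differential inclusion in a Hilbert space. The operator takes values outside that space, so existence is obtained in two stages. When $\X$ is finite, it follows from Rockafellar's sum theorem and the generation theorem for maximal monotone operators. A general $\X$ is then approximated by finite subsets. The absolute continuity of the energy is carried through this limit with a decay estimate on the speed. The long term behavior comes from the vanishing of the speed, a closed graph property, and a classification of the critical points.

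\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
Our goal is to prove the whole theorem (Theorem~\ref{thm:main}) directly on the compact space $\X$. Beyond the geometric facts of \cite{RGSD} on which its statement rests, we use only the Arzel\`a--Ascoli theorem and calculus for curves in a Hilbert space.
\end{minipage}}
\end{center}

\paragraph{Contributions and outline}
Section~\ref{sec:prelim} recalls how a measure $\mu$ is encoded by a non-negative measure $a$, or by a function $b$ on the unit sphere of a Hilbert space. The theorem is stated in Section~\ref{sec:main}. In Section~\ref{sec:structure} we show that the flow is characterized by a pointwise inequality $\dot b_t+W[a_t]\ge0$, with $W$ linear and skew-symmetric, and we give an exact formula \eqref{eq:key} for increments of the energy. The proof, in Section~\ref{sec:proof}, departs from \cite{HL} in three places.
\begin{itemize}
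\item For existence, we maximize at each step the linear function $a\mapsto\pair{a,b_n-\tau W[a_n]}$. Formula \eqref{eq:key} gives one telescoping estimate, which controls both the increments and the error in the inequality.
\item The same formula gives the absolute continuity of the energy together with its derivative, without reference to any approximation.
\item For the long term behavior, we integrate the inequality in time at a minimum point of $V$. This yields a rate, and convergence of the flow for every $V$.
\end{itemize}
Section~\ref{sec:SJKO} is an application and is not needed for the main theorem. It proves that \eqref{eq:SJKO} converges on any compact metric space, a question left open in \cite[Remark 7.8]{HL}.

\subsection{Related work}

We know of no proof of the theorem other than that of \cite{HL}. We invoke none of the results of that paper, but we borrow several of its ideas. The operator $W$, its skew-symmetry and the resulting proof of non-expansiveness come from there. Proposition~\ref{prop:ineq} redoes the computation of \cite[Theorem 5.1]{HL} and combines it with an observation made inside the proof of \cite[Proposition 6.5]{HL}: on the sphere, the support condition on the pressure is automatic. Comparing left and right difference quotients is the device of \cite[Lemma 6.2]{HL}, where the energy is assumed to be differentiable. Evaluation at a minimum point of $V$ is applied to stationary points in \cite[Lemma 6.7]{HL}.

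Our time step is related to Moreau's catching-up algorithm \cite{moreau}, and in finite dimension it is a step of the power method constrained to a cone \cite{JNRS,YN}. The compactness argument is the usual one for minimizing movements \cite{AGS}. The uniqueness of the limit as $t\to+\infty$ is proved in the spirit of Opial's lemma \cite{opial}.

Schemes such as \eqref{eq:SJKO} with general costs are studied in \cite{AFSS} under convexity-type assumptions, which we do not make. The recent work \cite{LLS} uses $S_\eps$ to discretize the geodesics of the same geometry.

\subsection{Notations and setting}

\begin{assumption}[the same as in \cite{HL}]
Throughout, $(\X,\mathsf d)$ is a compact metric space, $V:\X\to\R$ is continuous and $\eps>0$. The cost $c:\X\times\X\to[0,+\infty)$ is continuous and symmetric, and the kernel $k\coloneqq\exp(-c/\eps)$ is positive definite and universal.
\end{assumption}

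We set $\kappa\coloneqq\min k$, so that $0<\kappa\le k\le1$. The space $\MX$ of signed measures carries the weak-$*$ topology given by its pairing $\pair{\cdot,\cdot}$ with $\CX$, and $\CX/\R$ denotes continuous functions modulo constants.

Let $\Hc\subseteq\CX$ be the Reproducing Kernel Hilbert Space (RKHS) of $k$, with inner product $\pair{\cdot,\cdot}_\Hc$ and norm $\|\cdot\|$. For $\sigma\in\MX$ we put $H[\sigma]\coloneqq\int k(\cdot,y)\,\dd\sigma(y)\in\Hc$. Then, for $\phi\in\Hc$,
\[
\pair{\sigma,\phi}=\pair{H[\sigma],\phi}_\Hc,\qquad \|H[\sigma]\|^2=\iint k\,\dd\sigma\,\dd\sigma,\qquad\|\phi\|_\infty\le\|\phi\|.
\]
By the second formula, $H$ maps weakly-$*$ convergent sequences to norm convergent ones. Universality means that $\Hc$ is dense in $\CX$, so $H$ is injective.

A curve in a metric space is in $\AC$ if the distance between its values at any times $0\le s\le t$ is at most $\int_s^tm$, for some $m\in L^2_{\rm loc}([0,+\infty))$. In a Hilbert space these are the primitives of $L^2_{\rm loc}$ functions \cite[Appendix]{brezis}. Their difference quotients converge to their derivative a.e.\ and in $L^2_{\rm loc}$.

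\section{Preliminaries on the Sinkhorn geometry}\label{sec:prelim}

This section contains the background from \cite{RGSD}. The potential $V$ plays no role in it.

\paragraph{The change of variables}
The Schr\"odinger potentials of $\mu,\nu\in\PX$ are the continuous functions $(f,g)$ solving
\begin{equation}\label{eq:schr}
e^{-f/\eps}=H[e^{g/\eps}\nu],\qquad e^{-g/\eps}=H[e^{f/\eps}\mu].
\end{equation}
They are unique up to adding a constant to $f$ and subtracting it from $g$. If $\mu=\nu$ we can take $f=g\eqqcolon f_\mu$, and we define
\[
a\coloneqq e^{f_\mu/\eps}\mu,\qquad b=B(\mu)\coloneqq e^{-f_\mu/\eps},\qquad\text{so that}\qquad b=H[a],\quad\mu=ba.
\]
\emph{The letters $\mu,a,b$, when they carry the same indices or accents, are always related in this way.} The ranges of $a$ and $b$ will be
\[
\cA\coloneqq\{a\in\MX\ :\ a\ge0,\ \|H[a]\|=1\},\qquad\cB\coloneqq H[\cA]\subset\Hc.
\]

\paragraph{The metric tensor}
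Let $\Hc_\mu$ be the RKHS of $k_\mu(x,y)\coloneqq k(x,y)/(b(x)b(y))$, and let $H_\mu:\Hc_\mu^*\to\Hc_\mu$ be its Riesz map. For $\phi\in\CX$ set
\begin{equation}\label{eq:K}
K_\mu[\phi]\coloneqq\int k_\mu(\cdot,y)\phi(y)\,\dd\mu(y)=\frac{H[\phi a]}{b}.
\end{equation}
In particular $K_\mu[1]=1$. The metric tensor is the non-negative quadratic form
\[
\mathbf g_\mu(\sigma,\sigma)\coloneqq\frac\eps2\pair{\sigma,(\id-K_\mu^2)^{-1}H_\mu[\sigma]}\qquad\text{on }\ \Hc_\mu^{*,0}\coloneqq\{\sigma\in\Hc_\mu^*:\pair{\sigma,1}=0\},
\]
and $\mathsf d_S$ is the Riemannian distance that it induces on $\PX$. The velocity $\dot\mu_t$ of a curve is the linear form $\phi\mapsto\frac{\dd}{\dd s}\pair{\mu_s,\phi}|_{s=t}$ on $\Hc_{\mu_t}$.

\begin{theorem}[{\cite[Theorems 3.9, 4.8, 4.12, 5.2 and Lemma 4.13]{RGSD}}]\label{thm:geo}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The maps $\mu\mapsto a$ and $\mu\mapsto b$ are homeomorphisms from $\PX$ onto $\cA$ and $\cB$. In particular these two sets are compact.
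\item For some $C>0$ and all $\mu,\mu'\in\PX$, we have $C^{-1}\|b-b'\|\le\mathsf d_S(\mu,\mu')\le C\|b-b'\|$.
\item The operators $\id+K_\mu$ and $\id-K_\mu$ are bijections of $\CX/\R$.
\item If $s\mapsto b_s$ is differentiable in $\Hc$ at $t$, then $\dot\mu_t$ exists in $\Hc^{*,0}_{\mu_t}$. Omitting the index $t$ and writing $w\coloneqq\dot b/b$, we have
\[
H_\mu[\dot\mu]=(\id+K_\mu)[w],\qquad\frac2\eps\mathbf g_\mu(\dot\mu,\dot\mu)=\|\dot b\|^2+2\pair{w\mu,(\id-K_\mu)^{-1}[w]}.
\]
\end{enumerate}
\end{theorem}

We will also use the elementary bounds
\begin{equation}\label{eq:bounds}
\kappa\le b\le1,\qquad\mu\le a,\qquad\|H[\phi a]\|\le\|\phi\|_\infty\quad\text{for }\phi\in\CX.
\end{equation}
Indeed $b\le\|b\|=1$, so $\mu=ba\le a$ and $b\ge H[\mu]\ge\kappa$. The last bound holds because $k$ and $a$ are non-negative and $\iint k\,\dd a\,\dd a=1$.

\section{The main theorem on the Sinkhorn potential flow}\label{sec:main}

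Let $P\mu$ be the cone of non-positive continuous functions that vanish on $\supp\mu$. Its elements are called pressures.

\begin{definition}[{\cite[Definition 4.1]{HL}}]
A \emph{Sinkhorn potential flow} of $V$ is an $\AC$ curve $(\mu_t)_{t\ge0}$ in $(\PX,\mathsf d_S)$ such that, for a.e.\ $t$,
\begin{equation}\label{eq:flow}
\frac\eps2(\id-K_{\mu_t}^2)^{-1}H_{\mu_t}[\dot\mu_t]+V+P\mu_t\ni0\qquad\text{in }\CX/\R.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
Each $\bar\mu_0\in\PX$ is the initial value of exactly one Sinkhorn potential flow $(\mu_t)_{t\ge0}$ of $V$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item \emph{Energy dissipation.} The function $t\mapsto E(\mu_t)$ is absolutely continuous and non-increasing, with
\[
\frac{\dd}{\dd t}E(\mu_t)=-\mathbf g_{\mu_t}(\dot\mu_t,\dot\mu_t)\qquad\text{for a.e. }t.
\]
\item \emph{Long term behavior.} For every $t>0$,
\begin{equation}\label{eq:rate}
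E(\mu_t)-\min_{\PX}E\le\frac{\eps}{2\kappa t}.
\end{equation}
As $t\to+\infty$, the measure $\mu_t$ converges weakly-$*$ to a minimizer of $E$. In particular, it converges to $\delta_{x^\star}$ if $x^\star$ is the only minimizer of $V$.
\item \emph{Non-expansiveness.} For any two Sinkhorn potential flows $(\mu_t)_t$ and $(\mu'_t)_t$ of $V$, the function $t\mapsto\|B(\mu_t)-B(\mu'_t)\|$ is non-increasing.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 4.2]{HL} with two additions: the rate in \eqref{eq:rate}, and the convergence of $\mu_t$ when $V$ has several minimizers.

\section{The structure of the flow in the variables \texorpdfstring{$a$ and $b$}{a and b}}\label{sec:structure}

We normalize the potential and the energy by setting
\[
U\coloneqq\frac2\eps(V-\min V),\qquad M\coloneqq\max U,\qquad F(a)\coloneqq\pair{Ua,b}=\frac2\eps\big(E(\mu)-\min E\big)\in[0,M].
\]
Following \cite{HL}, we introduce
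\[
W[a]\coloneqq UH[a]-H[Ua].
\]
The map $a\mapsto H[Ua]$ is continuous from $\cA$ to $\Hc$. Hence $W$ is continuous and bounded from $\cA$ to $\CX$.

\subsection{The increments of the energy}

As $V$ is only continuous, $W[a]$ need not lie in $\Hc$, and we cannot bound $\pair{a'-a,W[a]}$ by a multiple of $\|b'-b\|$. The next lemma shows that the only term that escapes such a bound is an increment of $F$, which telescopes.

\begin{lemma}
For all $a,a'\in\cA$,
\begin{gather}
\pair{a',W[a]}=-\pair{a,W[a']},\qquad\text{in particular}\quad\pair{a,W[a]}=0,\label{eq:skew}\\
F(a')-F(a)=\pair{a',W[a]}+\pair{H[U(a+a')],\,b'-b}_\Hc.\label{eq:key}
\end{gather}
\end{lemma}

\begin{proof}
By the symmetry of $k$ we have $\pair{a',W[a]}=\pair{Ua',b}-\pair{Ua,b'}$, which gives \eqref{eq:skew}. Adding $\pair{Ua+Ua',b'-b}$ to this expression leaves $\pair{Ua',b'}-\pair{Ua,b}$.
\end{proof}

\subsection{The flow as a linear inequality}

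\begin{proposition}\label{prop:ineq}
A curve $(\mu_t)_{t\ge0}$ in $\PX$ is a Sinkhorn potential flow if and only if $(b_t)_{t\ge0}$ is an $\AC$ curve in $\Hc$ and, for a.e.\ $t$,
\begin{equation}\label{eq:ineq}
\dot b_t+W[a_t]\ge0\qquad\text{on }\X.
\end{equation}
In this case, for a.e.\ $t$,
\begin{equation}\label{eq:speed}
\frac2\eps\mathbf g_{\mu_t}(\dot\mu_t,\dot\mu_t)=\pair{\dot b_t-2H[Ua_t],\,\dot b_t}_\Hc.
\end{equation}
\end{proposition}

\begin{proof}
The two regularity conditions agree by Theorem~\ref{thm:geo}(ii). Fix a time at which $\dot b$ exists, and put $w\coloneqq\dot b/b$ and $q\coloneqq\dot b+W[a]$. The curve lies on the unit sphere, so $\pair{\mu,w}=\pair{a,\dot b}=\pair{b,\dot b}_\Hc=0$. With \eqref{eq:skew} this gives $\pair{\mu,q/b}=\pair{a,q}=0$.

By Theorem~\ref{thm:geo}(iii) and (iv), the inclusion \eqref{eq:flow} says that, for some $p\in P\mu$,
\begin{equation}\label{eq:aux}
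(\id-K_\mu)^{-1}[w]+U+p=0\qquad\text{in }\CX/\R.
\end{equation}
We apply the bijection $\id-K_\mu$. From \eqref{eq:K} we have $K_\mu[p]=0$ and $w+U-K_\mu[U]=q/b$, so \eqref{eq:aux} holds if and only if $q/b+p$ is constant. The constant can only be $0$, since both terms have zero integral against $\mu$. Thus \eqref{eq:flow} is equivalent to $-q/b\in P\mu$. This in turn is equivalent to $q\ge0$, because a non-negative continuous function with zero integral against $\mu$ vanishes on $\supp\mu$.

Finally, if \eqref{eq:aux} holds then $\pair{w\mu,(\id-K_\mu)^{-1}[w]}=-\pair{w\mu,U}=-\pair{Ua,\dot b}$, and Theorem~\ref{thm:geo}(iv) gives \eqref{eq:speed}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

From now on we work with \eqref{eq:ineq}. Properties (c), (a) and (b) are obtained by integrating it against three non-negative measures: another solution, the same solution at another time, and a Dirac mass at a minimum point of $V$.

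\subsection{Non-expansiveness}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}: (c) and uniqueness}]
By \eqref{eq:ineq} and \eqref{eq:skew}, for a.e.\ $t$,
\[
\frac{\dd}{\dd t}\pair{b_t,b'_t}_\Hc=\pair{a'_t,\dot b_t}+\pair{a_t,\dot b'_t}\ge-\pair{a'_t,W[a_t]}-\pair{a_t,W[a'_t]}=0.
\]
Hence $\|b_t-b'_t\|^2=2-2\pair{b_t,b'_t}_\Hc$ is non-increasing. As $B$ is injective, two flows with the same initial value coincide.
\end{proof}

\subsection{Existence}

We first record a standard compactness argument. For a sequence $(a_n)_n$ in $\cA$ we write $d_n\coloneqq\|b_{n+1}-b_n\|$. The dependence of sequences on the time step $\tau$ is left implicit.

\begin{lemma}\label{lm:limit}
Suppose that for each $\tau\in(0,1]$ we have a sequence $(a_n)_{n\ge0}$ in $\cA$ with $a_0=\bar a_0$, and numbers $\xi_n\ge0$, such that
\begin{equation}\label{eq:discrete}
b_{n+1}-b_n+\tau W[a_n]\ge-\xi_n\qquad\text{on }\X.
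\end{equation}
Suppose also that, for every $T>0$,
\begin{equation}\label{eq:sums}
\sup_\tau\sum_{n\tau\le T}\frac{d_n^2}\tau<+\infty,\qquad\lim_{\tau\to0}\sum_{n\tau\le T}\xi_n=0.
\end{equation}
Then a Sinkhorn potential flow $(\mu_t)_{t\ge0}$ starting from $\bar\mu_0$ exists, and $b_{\lfloor t/\tau\rfloor}\to B(\mu_t)$ in $\Hc$ as $\tau\to0$, locally uniformly in $t$.
\end{lemma}

\begin{proof}
Interpolate the points $b_n$, placed at the times $n\tau$, by segments. The resulting curves lie in the compact set $\{(1-\theta)b+\theta b':\theta\in[0,1],\ b,b'\in\cB\}$. By \eqref{eq:sums} their derivatives are bounded in $L^2([0,T];\Hc)$ for each $T$. By the Arzel\`a--Ascoli theorem, any sequence $\tau\to0$ has a subsequence along which they converge locally uniformly. The limit $(b_t)_{t\ge0}$ is in $\AC$, by weak compactness of the derivatives. Since $d_n=O(\sqrt\tau)$ for $n\tau\le T$, the step functions $b_{\lfloor t/\tau\rfloor}$ have the same limit. Therefore $b_t\in\cB$ and $a_{\lfloor t/\tau\rfloor}\to a_t$ for all $t$.

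Let $s<t$ and sum \eqref{eq:discrete} over $\lfloor s/\tau\rfloor\le n<\lfloor t/\tau\rfloor$. As $W$ is continuous and bounded, dominated convergence gives
\[
b_t-b_s+\int_s^tW[a_r]\,\dd r\ge0\qquad\text{on }\X.
\]
Dividing by $t-s$ and letting $t\downarrow s$, we get \eqref{eq:ineq} at every time of differentiability. So the limit is a flow. By uniqueness it does not depend on the subsequence.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}: existence}]
Let $\tau\in(0,1]$ and $a_0\coloneqq\bar a_0$. Using the compactness of $\cA$, choose recursively
\begin{equation}\label{eq:scheme}
a_{n+1}\in\argmax_{a\in\cA}\;\pair{a,\,b_n-\tau W[a_n]}.
\end{equation}
With $\eta_n\coloneqq-\pair{a_{n+1},W[a_n]}$, the maximal value is $\lambda_n=1-\frac12d_n^2+\tau\eta_n$. The competitor $a_n$ gives the value $1$, by \eqref{eq:skew}. Hence
\begin{equation}\label{eq:eta}
d_n^2\le2\tau\eta_n,\qquad0\le\lambda_n-1\le\tau\eta_n.
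\end{equation}

\noindent\emph{The discrete inequality.} For $x\in\X$ and $s\ge0$, the measure $a_{n+1}+s\delta_x$ belongs to $\cA$ after normalization. Therefore
\[
\pair{a_{n+1}+s\delta_x,\,b_n-\tau W[a_n]}\le\lambda_n\|b_{n+1}+sk(x,\cdot)\|,
\]
with equality at $s=0$. Comparing derivatives at $s=0$ gives $b_n(x)-\tau W[a_n](x)\le\lambda_nb_{n+1}(x)$. By \eqref{eq:eta} and $b_{n+1}\le1$, this implies \eqref{eq:discrete} with $\xi_n\coloneqq\tau\eta_n$.

\medskip
\noindent\emph{The estimate.} By \eqref{eq:key} and \eqref{eq:bounds},
\[
\eta_n\le F(a_n)-F(a_{n+1})+2Md_n.
\]
By \eqref{eq:eta} we have $2Md_n\le d_n^2/(4\tau)+4M^2\tau\le\eta_n/2+4M^2\tau$. We absorb $\eta_n/2$, sum over $n$ and use $0\le F\le M$ to find
\[
\sum_{n\tau\le T}\eta_n\le2M+8M^2(T+1).
\]
Since $d_n^2/\tau\le2\eta_n$ and $\xi_n=\tau\eta_n$, both conditions in \eqref{eq:sums} hold, and Lemma~\ref{lm:limit} applies.
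\end{proof}

\subsection{Energy dissipation}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(a)}]
Integrate \eqref{eq:ineq} against $a_s$. As $\pair{b_t,\dot b_t}_\Hc=0$, we obtain $\pair{a_s,W[a_t]}\ge-\pair{\dot b_t,b_s-b_t}_\Hc$. Thus, by \eqref{eq:key}, for a.e.\ $t$ and every $s\ge0$,
\[
F(a_s)-F(a_t)\ge\pair{H[U(a_s+a_t)]-\dot b_t,\,b_s-b_t}_\Hc.
\]
Fix $0<t_0<t_1$. Take $s=t+h$ with $0<|h|<t_0$, integrate over $t\in[t_0,t_1]$, divide by $h$, and let $h\to0$. The left hand side tends to $F(a_{t_1})-F(a_{t_0})$, because $t\mapsto F(a_t)$ is continuous. On the right hand side, $H[Ua_{t+h}]\to H[Ua_t]$ uniformly in $t$, and $(b_{t+h}-b_t)/h\to\dot b_t$ in $L^2([t_0,t_1];\Hc)$. Positive and negative $h$ give opposite inequalities between the same two limits. Hence, by \eqref{eq:speed},
\[
F(a_{t_1})-F(a_{t_0})=\int_{t_0}^{t_1}\pair{2H[Ua_t]-\dot b_t,\,\dot b_t}_\Hc\,\dd t=-\frac2\eps\int_{t_0}^{t_1}\mathbf g_{\mu_t}(\dot\mu_t,\dot\mu_t)\,\dd t.
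\]
Letting $t_0\to0$ gives $E(\mu_{t_1})=E(\mu_0)-\int_0^{t_1}\mathbf g_{\mu_t}(\dot\mu_t,\dot\mu_t)\,\dd t$. The integrand is non-negative, and it is integrable on $[0,+\infty)$ as $E$ is bounded. This proves (a).
\end{proof}

\subsection{Long term behavior}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(b)}]
Let $Z\coloneqq\argmin V=\{U=0\}$ and $x\in Z$. By \eqref{eq:ineq} and $a_t\ge\mu_t$, for a.e.\ $t$,
\begin{equation}\label{eq:lyap}
\dot b_t(x)\ge H[Ua_t](x)\ge\kappa\pair{\mu_t,U}=\kappa F(a_t)\ge0.
\end{equation}
As $F(a_t)$ is non-increasing, integration gives $\kappa tF(a_t)\le b_t(x)-b_0(x)\le1$. This is \eqref{eq:rate}.

Let $\mu$ and $\mu'$ be two accumulation points of the flow as $t\to+\infty$. They minimize $E$ by \eqref{eq:rate}, so $a$ and $a'$ are supported in $Z$. For $x\in Z$ the function $t\mapsto b_t(x)$ is monotone by \eqref{eq:lyap}, so $b=b'$ on $Z$. Therefore $\|b-b'\|^2=\pair{a-a',b-b'}=0$, that is, $\mu=\mu'$. Since $\PX$ is compact, the flow converges.
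\end{proof}

The proof of Theorem~\ref{thm:main} is complete.

\section{Convergence of the SJKO scheme on a compact space}\label{sec:SJKO}

Lemma~\ref{lm:limit} only asks for an approximate inequality. We can check it for \eqref{eq:SJKO} without differentiating the Schr\"odinger potentials along a curve, which is the step that restricts \cite[Theorem 7.1]{HL} to finite spaces.

\begin{theorem}
Let $(\mu_n^\tau)_n$ solve \eqref{eq:SJKO} with $\mu^\tau_0=\bar\mu_0$, and let $(\mu_t)_t$ be the Sinkhorn potential flow starting from $\bar\mu_0$. Then $B(\mu^\tau_{\lfloor t/\tau\rfloor})\to B(\mu_t)$ in $\Hc$ as $\tau\to0$, locally uniformly in $t$.
\end{theorem}

We need two facts from \cite{feydy}. The first is the dual formula
\begin{equation}\label{eq:dual}
\OT_\eps(\mu,\nu)=\max_{f,g\in\CX}\;\pair{\mu,f}+\pair{\nu,g}+\eps\big(1-\pair{e^{f/\eps}\mu,H[e^{g/\eps}\nu]}\big),
\end{equation}
in which the solutions of \eqref{eq:schr} are optimal. The second is that, with $f$ as in \eqref{eq:schr} and $\rho\in\PX$,
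\begin{equation}\label{eq:variation}
\frac{\dd}{\dd s}S_\eps\big((1-s)\mu+s\rho,\nu\big)\Big|_{s=0^+}=\pair{\rho-\mu,f-f_\mu},
\end{equation}
see \cite[Proposition 2]{feydy}. That paper assumes $c$ to be Lipschitz. This is no restriction, as $c$ is Lipschitz for the topologically equivalent distance $\mathsf d(x,x')+\|c(x,\cdot)-c(x',\cdot)\|_\infty$.

\begin{proof}
We check the assumptions of Lemma~\ref{lm:limit}. The first two steps follow \cite[Lemmas 2.1, 7.6 and 7.7]{HL}; the lower bound on $S_\eps$ is due to \cite{sejourne}.

\medskip
\noindent\emph{The increments.} Testing \eqref{eq:dual} with $(f_\mu,f_\nu)$ gives $S_\eps(\mu,\nu)\ge\frac\eps2\|B(\mu)-B(\nu)\|^2$. Using $\mu^\tau_n$ as a competitor in \eqref{eq:SJKO}, we get $d_n^2\le2\tau(F(a_n)-F(a_{n+1}))$, so $\sum_nd_n^2/\tau\le2M$. In particular $\sup_nd_n\to0$ as $\tau\to0$. Moreover $\sum_{n\tau\le T}(d_n+\tau)$ stays bounded, because $d_n\le d_n^2/\tau+\tau$.

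We now drop the index $n$ and use a prime for $n+1$. We write $\phi\approx\psi$ if $\|\phi-\psi\|_\infty\le\omega(\tau)(d+\tau)$, where $\omega$ does not depend on $n$ and tends to $0$ with $\tau$. Set $z\coloneqq b'-b+\tau W[a']$. By uniform continuity $\tau W[a']\approx\tau W[a]$, so it suffices to find a function $r\ge0$ with $z\approx r$.

\medskip
\noindent\emph{The optimality condition.} Let $(f,g)$ solve \eqref{eq:schr} for the pair $(\mu',\mu)$. By \eqref{eq:variation} and the minimality of $\mu'$, the function $f-f_{\mu'}+\eps\tau U$ attains its minimum at each point of $\supp\mu'$. Choose the free constant in $(f,g)$ so that this minimum is $0$. Then $e^{f/\eps}\mu'=e^{-\tau U}a'$, and \eqref{eq:schr} gives $e^{-g/\eps}=H[e^{-\tau U}a']\eqqcolon u$ and $e^{-f/\eps}=H[ba/u]$. Consequently
\[
r\coloneqq e^{\tau U}b'-e^{-f/\eps}=(e^{\tau U}b'-b)+H[(u-b)a/u]
\]
is non-negative and vanishes on $\supp\mu'$.

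\medskip
\noindent\emph{Linearization.} Write $K\coloneqq K_{\mu'}$. By \eqref{eq:bounds} we have $\|u-b\|\le d+M\tau$ and $u\ge\kappa e^{-M}$. We claim that
\[
H[(u-b)a/u]\approx H[(u-b)a'/b']=b'K[(u-b)/b'].
\]
Indeed, the difference evaluated at $x$ is the inner product in $\Hc$ of $u-b$ with
\[
H\big[k(x,\cdot)(1/u-1/b)a\big]+H\big[k(x,\cdot)(a/b-a'/b')\big].
\]
Both terms tend to $0$ in $\Hc$, uniformly in $x$ and $n$. For the first one this follows from \eqref{eq:bounds}. For the second one it follows from the uniform continuity of $(x,b)\mapsto H[k(x,\cdot)a/b]$ on the compact set $\X\times\cB$. This proves the claim. Next, expanding $e^{\pm\tau U}$ gives
\[
e^{\tau U}b'-b\approx z+\tau b'K[U],\qquad u-b\approx z-\tau Ub'.
\]
When we substitute in $r$, the two terms $\tau b'K[U]$ cancel, and $r/b'\approx(\id+K)[z/b']$. Since $K[r/b']=0$, the function $\phi\coloneqq(z-r)/b'$ satisfies $\phi+K[\phi]\approx0$.

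Finally, $\pair{\phi\mu',K[\phi]}=\|H[\phi a']\|^2\ge0$ implies $\|\phi\|_{L^2(\mu')}\le\|\phi+K[\phi]\|_\infty$, while $k_{\mu'}\le\kappa^{-2}$ implies $\|K[\phi]\|_\infty\le\kappa^{-2}\|\phi\|_{L^2(\mu')}$. Hence $K[\phi]\approx0$ and $\phi\approx0$, that is, $z\approx r$.
\end{proof}

\section{Conclusion and outlook}

The main theorem of \cite{HL} follows from the inequality \eqref{eq:ineq} and the two identities \eqref{eq:skew} and \eqref{eq:key}. These identities use that $E$ is linear in $\mu$, so the case of other energies, raised in \cite{HL}, is not settled by our argument. Neither is the limit $\eps\to0$, in which the constants $M$ and $1/\kappa$ blow up.

\end{document}
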